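# The nucleolus of a convex game from $O(n^2\log^2 n)$ submodular minimizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic, combinatorial, strongly polynomial algorithm that computes the nucleolus of an $n$-player convex game with $O(n^2\log^2 n)$ submodular function minimizations, none nested in another. If one minimization takes $p_n$ value queries, the total is $O(n^2\log^2 n\cdot p_n)$ queries. The previous bound, due to Maggiorano, Sosso and Stauffer, is $O(n^3p_n^3)$. With the fastest known minimization algorithm, the number of queries drops from $\tilde O(n^9)$ to $\tilde O(n^4)$. We also give faster algorithms for the least core.

## 1. Introduction

A *convex game* is a supermodular function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$ and $|N|=n$, given by a value oracle. For a payoff vector $y$ with $y(N)=v(N)$, the *satisfaction* of a coalition $S\ne\emptyset,N$ is $y(S)-v(S)$. The *least core* consists of the payoff vectors that maximize the smallest satisfaction, and this maximum is the *least-core value*. The *nucleolus* [14] is the unique payoff vector that lexicographically maximizes the increasingly sorted list of satisfactions. (This defines the prenucleolus, which equals the nucleolus for convex games.)

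An *SFM call* minimizes a submodular function on at most $n$ elements, each value of which costs one query to $v$ and $O(n)$ further operations. Let $p_n$ be the number of queries in one call. Orlin's combinatorial algorithm [5] has $p_n=O(n^5)$. Ene and Nguyen [6] recently obtained $p_n=O(n^2\log n)$, deterministically and with polynomially many exact real arithmetic operations.

### Previous results

Faigle, Kern and Kuipers [2] compute the nucleolus of a convex game in polynomial time by the ellipsoid method. Kuipers [3] proposed a combinatorial method based on reduced games and on results of Maschler, Peleg and Shapley [4]. Maggiorano, Sosso and Stauffer [1] corrected and accelerated it. They use $O(n^3p_n^3)$ queries for the nucleolus and $O(n^2p_n^2)$ for the least-core value. To our knowledge, these are the best strongly polynomial bounds in the literature.

Meinhardt [11] states an $O(n^3)$ running time for a pre-kernel iteration. That figure presupposes an efficient routine for finding extreme excesses and is not a bound on value queries.

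Testing one candidate least-core value is a non-emptiness problem for a crossing submodular system [7, 8, 9]. Two nested greedy algorithms solve it with $O(n^2)$ SFM calls; compare the factor $n^2$ paid for crossing functions in [10]. The test in [1] uses $O(np_n^2)$ queries.

### New results

**Theorem 1.** The nucleolus of a convex game can be computed exactly and deterministically with $O(n^2\log^2n)$ SFM calls and $O(n^4)$ further operations. Outside the SFM calls, the only arithmetic is addition, subtraction, comparison, and multiplication or division by integers at most $n^8$. With Orlin's algorithm as the subroutine, the algorithm is combinatorial and strongly polynomial.

**Theorem 2.**

- (a) Given $t$, at most $n\lceil\log_2 n\rceil$ SFM calls find a payoff vector with all satisfactions at least $t$, or show that none exists.
- (b) The least-core value and a least-core point can be found in strongly polynomial time with $O(n^2\log n)$ SFM calls.
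- (c) If $v$ is integer valued and a bound $M\ge1$ on $|v|$ is given, then $O(n\log n\log(nM))$ SFM calls suffice to find them.

The resulting query counts are as follows.

| Problem | From [1] | This paper |
|---|---|---|
| Nucleolus | $O(n^3p_n^3)$ | $O(n^2\log^2n\cdot p_n)$ |
| Nucleolus, combinatorial, using [5] | $O(n^{18})$ | $O(n^7\log^2n)$ |
| Nucleolus, using [6] | $O(n^9\log^3n)$ | $O(n^4\log^3n)$ |
| Least core | $O(n^2p_n^2)$ | $O(n^2\log n\cdot p_n)$ |
| Least core of an integer game, using [6] | $O(n^6\log^2n)$ | $O(n^3\log^2n\log(nM))$ |

### Method

We keep the outer recursion of [1, 3, 4], which solves $n-1$ least-core problems. Removing the nesting of minimizations in it is easy. But $n$ problems, with $n$ tests each and $n^2$ calls per test, would still need about $n^4$ calls. Two ideas each save a factor of almost $n$.

1. A test consists of $n$ greedy computations, each omitting one player. Each depends on the results of the earlier ones, but they can still share their work by divide and conquer (Section 3).
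2. We approach the least-core value from below and contract players along the way (Section 4). In each round, every block of players is either merged or passes a breakpoint of a concave function attached to it. Over the *whole recursion*, only $O(n)$ sets can be blocks of the second kind, and each has only $O(n)$ breakpoints (Section 6).

Leave-one-out divide and conquer is a folklore device. Our contraction step is inspired by strongly polynomial flow algorithms such as [15]. The $U$-families of Section 3.2 are special cases of the dual certificates in [1].

## 2. Preliminaries

Assume $n\ge3$, since smaller games are trivial. We negate both $v$ and the payoffs. From now on, a *game* on a set $V$ is a submodular function $f$ with $f(\emptyset)=0$, and the input game is $-v$. A set $S\subseteq V$ is *proper* if $S\neq\emptyset,V$. For $2\le |V|\le n$, put
$$B_t(f)=\{x\in\mathbb R^V: x(V)=f(V),\ x(S)\le f(S)-t\text{ for all proper }S\}.$$
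Call $t$ *feasible* if $B_t(f)\ne\emptyset$. The value $0$ is feasible, since $B_0(f)$ is the base polytope of $f$. The largest feasible value $t^*=t^*(f)$ is the least-core value, and $B_{t^*}(f)$ is the least core.

A proper set $S$ is *tight* at $x\in B_t(f)$ if $x(S)=f(S)-t$. The *width* of $S$ in $B_t(f)$ is the maximum of $y(S)-x(S)$ over $x,y\in B_t(f)$.

**Quotients and duals.** A set $S$ *splits* $U$ if $S\cap U\ne\emptyset,U$. For a partition $\Pi$ of $V$, the game $f/\Pi$ is the restriction of $f$ to unions of blocks, with the blocks as players. We write $f/U$ when only $U$ is contracted. Summing coordinates over blocks maps $B_t(f)$ into $B_t(f/\Pi)$. So contraction preserves feasibility and does not decrease the width of a union of blocks.

The dual game $f^*(S)=f(V\setminus S)-f(V)$ satisfies $B_t(f^*)=-B_t(f)$.

**Regular families.** A *regular family* $\mathcal F$ is a nonempty multiset of proper sets that covers every element the same number $\kappa$ of times. Define
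$$\ell_{\mathcal F}(t)=\sum_{S\in\mathcal F}(f(S)-t)-\kappa f(V).$$
This is an affine function of slope $-|\mathcal F|$. Whenever $x(V)=f(V)$, it equals $\sum_{S\in\mathcal F}(f(S)-t-x(S))$. Hence, for feasible $t$:

- **(R1)** We have $\ell_{\mathcal F}(t)\ge0$, and every member of $\mathcal F$ has width at most $\ell_{\mathcal F}(t)$ in $B_t(f)$.
- **(R2)** If $\ell_{\mathcal F}(t)=0$, then $t=t^*$ and every member of $\mathcal F$ is tight on the whole least core. We then call $\mathcal F$ a *certificate*.

A family *respects* $\Pi$ if its members are unions of blocks. A regular family that respects $\Pi$ is also regular for $f/\Pi$, with the same function $\ell_{\mathcal F}$.

**Probes.** A *probe* of $f$ takes a partition $\Pi$, unions of blocks $A\subseteq A'$, and a vector $z$. It minimizes $f(S)-z(S)$ over the unions of blocks $S$ with $A\subseteq S\subseteq A'$, returning the minimum and a minimizer. A probe of a quotient or of the dual amounts to one probe of $f$. A probe of the input game is one SFM call. Section 5 shows that the same holds for the reduced games we use. We always assume that $f(V)$ is known.

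## 3. Three subroutines for fixed $t$

Fix a game $f$ on $V=\{1,\dots,m\}$ with $m\ge2$, and a real number $t$.

### 3.1 Testing feasibility

A function $b$ on the nonempty subsets of a set $Y$ is *intersecting submodular* if it satisfies the submodular inequality for all intersecting pairs. Its *Dilworth truncation* is
$$\check b(X)=\min\Big\{\sum_{P\in\mathcal P}b(P):\mathcal P\text{ a partition of }X\Big\},\qquad \check b(\emptyset)=0.$$
We use the classical theorem that $\check b$ is submodular [13, Theorem 49.4]. The next lemma is the standard greedy algorithm [8, 13], with upper bounds added.

**Lemma 3.** Let $b$ be intersecting submodular on $Y$, and let $c_i\in\mathbb R\cup\{\infty\}$, $i\in Y$, be *caps*. Insert the elements of $Y$ in any order. When $i$ is inserted after the set $I$, put
$$z_i=\min\Big\{c_i,\ \min_{i\in S\subseteq I+i}\big(b(S)-z(S-i)\big)\Big\}.$$
Then, whatever the order,
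$$z(Y)=\min_{X\subseteq Y}\big(\check b(X)+c(Y\setminus X)\big).$$
If all caps are infinite, merging the intersecting minimizers $S$ gives a partition attaining $\check b(Y)$.

*Proof.* By construction, $z\le c$ and $z(S)\le b(S)$ for all nonempty $S$. This gives "$\le$".

If $z(S)=b(S)$, $z(T)=b(T)$ and $S\cap T\neq\emptyset$, then
$$b(S\cup T)\le b(S)+b(T)-b(S\cap T)\le z(S\cup T),$$
so equality holds for $S\cup T$ too. Each $i$ either has $z_i=c_i$ or lies in its minimizer $S$ with $z(S)=b(S)$. Merging these minimizers partitions some set $X$ into sets $P$ with $z(P)=b(P)$, and $z=c$ outside $X$. This gives "$\ge$" and the last claim. ∎

Let $d$ be the Dilworth truncation of $S\mapsto f(S)-t$. For this function, one insertion costs one probe. For nonempty $Z\subseteq V$, put
$$q(Z)=d(V\setminus Z)-f(V).$$
Then $q$ is intersecting submodular, and
$$B_t(f)=\{x: x(V)=f(V),\ -x(Z)\le q(Z)\text{ for all }Z\ne\emptyset\}.\tag{1}$$

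**Lemma 4 (test).** With $m\lceil\log_2m\rceil$ probes one can compute a number $\Delta_f(t)$ and a vector $x$ such that:

- (a) if $t\le t^*$, then $\Delta_f(t)=0$ and $x\in B_t(f)$;
- (b) if $t>t^*$, then $t-t^*\le\Delta_f(t)\le m^2(t-t^*)$.

Moreover, $f$ has a certificate with at most $m^2$ members.

*Proof.* Let $-x$ be the vector that Lemma 3 defines for $q$, with infinite caps and the order $1,\dots,m$. Explicitly,
$$x_i=f(V)-\min\big\{d(X)+x((V-i)\setminus X):\ \{i+1,\dots,m\}\subseteq X\subseteq V-i\big\}.\tag{2}$$
Put $\Delta_f(t)=x(V)-f(V)$. By Lemma 3,
$$\Delta_f(t)=-\min_{\mathcal Z}\Big[\sum_{Z\in\mathcal Z}d(V\setminus Z)-(|\mathcal Z|-1)f(V)\Big],$$
where $\mathcal Z$ ranges over the partitions of $V$.

For $\mathcal Z=\{V\}$ the bracket is $0$. For any other $\mathcal Z$, choosing a partition of each $V\setminus Z$ gives a regular family with $\kappa=|\mathcal Z|-1$ and at most $m^2$ members. Let $\mathfrak F$ be the collection of all these families; it does not depend on $t$. Then
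$$\Delta_f(t)=\max\Big\{0,\ \max_{\mathcal F\in\mathfrak F}\big(-\ell_{\mathcal F}(t)\big)\Big\}.$$
If this is $0$, then $x\in B_t(f)$ by (1). If it is positive, then $t$ is infeasible by (R1). So $t^*$ is the smallest root of the functions $\ell_{\mathcal F}$, $\mathcal F\in\mathfrak F$. Their slopes lie between $-m^2$ and $-1$. This proves (a), (b) and the claim about certificates.

It remains to compute $x$. By Lemma 3, the minimum in (2) equals $z(V-i)$, where $z$ is obtained for $b=f-t$ by inserting the elements of $V-i$ *in any order*, with cap $x_j$ for $j<i$ and cap $\infty$ for $j>i$.

We use a recursive procedure on intervals $I\subseteq V$. On entry, exactly the elements outside $I$ have been inserted: those to the left of $I$ with their known caps $x_j$, and those to the right with cap $\infty$. If $I=\{i\}$, set $x_i=f(V)-z(V-i)$. Otherwise, split $I$ into a left half $L$ and a right half $R$, and do the following.

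1. Insert $R$ with infinite caps, recurse on $L$, and undo these insertions.
2. Insert $L$ with the now known caps $x_j$, recurse on $R$, and undo these insertions.

Start with $I=V$. Each of the $\lceil\log_2m\rceil$ levels makes at most $m$ insertions. ∎

This proves Theorem 2(a).

### 3.2 Widths

Let $U$ be proper. A *$U$-family* is a multiset
$$\mathcal F=\mathcal P\uplus\{V\setminus Q:Q\in\mathcal Q\},$$
where $\mathcal P$ and $\mathcal Q$ are partitions of $V\setminus U$. It is regular with $\kappa=|\mathcal Q|$, and it has at most $2m$ members. For all real $t$, define
$$W_{f,U}(t)=\min\{\ell_{\mathcal F}(t):\mathcal F\text{ a $U$-family}\}.$$
A family attaining the minimum is *optimal at $t$*. The function $W_{f,U}$ is concave and piecewise linear, with integer slopes in $[-2m,-2]$.

**Lemma 5.** Suppose in (a) and (b) that $t$ is feasible for $f/U$.

- (a) $W_{f,U}(t)$ is the width of $U$ in $B_t(f/U)$.
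- (b) A $U$-family is optimal at $t$ if and only if there are $x,y\in B_t(f/U)$ such that every $P\in\mathcal P$ is tight at $x$ and every $V\setminus Q$, $Q\in\mathcal Q$, is tight at $y$. In that case $W_{f,U}(t)=y(U)-x(U)$.
- (c) For any real $t$, optimal $\{i\}$-families and their values can be found for all $i\in V$ with $O(m\log m)$ probes in total.

*Proof.* We may contract $U$, so let $U=\{i\}$. Define $d^*$ from $f^*$ as $d$ was defined from $f$. Then $W_{f,U}(t)=d(V-i)+d^*(V-i)$.

(a) Every $x\in B_t(f)$ has $x_i\ge f(V)-d(V-i)$. If $i$ is numbered first, the point (2) attains this bound. The same argument for $f^*$ shows that the maximum of $x_i$ is $f(V)+d^*(V-i)$. Subtracting gives (a).

(b) For $x,y\in B_t(f)$ we have
$$\ell_{\mathcal F}(t)-\big(y(U)-x(U)\big)=\sum_{P\in\mathcal P}\big(f(P)-t-x(P)\big)+\sum_{Q\in\mathcal Q}\big(f(V\setminus Q)-t-y(V\setminus Q)\big).$$
All terms on the right are nonnegative. By (a), the left side vanishes exactly when $\mathcal F$ is optimal and $x,y$ attain the width.

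(c) Run the recursive procedure of Lemma 4 with all caps infinite, once for $f$ and once for $f^*$. At the leaf $i$, Lemma 3 gives an optimal partition of $V-i$. ∎

### 3.3 Contraction

**Lemma 6.** Given $x\in B_t(f)$ and $\gamma>0$, one can compute with $2(m-1)$ probes a partition of $V$ with the following properties, where widths are taken in $B_t(f)$.

- (a) Every set of width less than $\gamma$ is a union of blocks.
- (b) Every block has width at most $m^3\gamma/2$.

*Proof.* The function $e(S)=f(S)-t-x(S)$ is submodular, and it is nonnegative on proper sets. Fix $r\in V$. For each $i\ne r$, compute

- a minimizer $A_i$ of $e(S)+\gamma|S|$ subject to $i\in S\subseteq V-r$;
- a minimizer $D_i$ of $e(S)-\gamma|S|$ subject to $r\in S\subseteq V-i$.

Let $\mathcal S$ consist of those computed sets whose $e$-value is at most $m\gamma$. For $i\neq j$, draw an arc $(i,j)$ if no member of $\mathcal S$ contains $i$ and omits $j$. Output the weakly connected components of this digraph.

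(a) We claim that if $(i,j)$ is an arc, then $e(S)\ge\gamma$ for every $S$ containing $i$ and omitting $j$. Suppose instead that $e(S)<\gamma$.

If $r\notin S$, then $e(A_i)\le e(S)+\gamma(|S|-|A_i|)\le m\gamma$, so $A_i\in\mathcal S$. Since $S\cup A_i$ is proper, submodularity gives $e(S\cap A_i)<e(A_i)+\gamma$. The choice of $A_i$ then forces $A_i\subseteq S$. So $A_i$ contains $i$ and omits $j$, a contradiction.

If $r\in S$, then in the same way $D_j\in\mathcal S$. Since $S\cap D_j$ is proper, $e(S\cup D_j)<e(D_j)+\gamma$, which forces $S\subseteq D_j$. So $D_j$ contains $i$ and omits $j$, again a contradiction.

Thus $x+\gamma(\chi_i-\chi_j)\in B_t(f)$ for every arc $(i,j)$, where $\chi_i$ denotes a unit vector. A set that splits a component contains exactly one end of some arc, so its width is at least $\gamma$.

(b) Put $h(S)=f(V)+\check q(V\setminus S)$. This function is submodular. By (1), $y(S)\le h(S)$ for all $y\in B_t(f)$ and all $S$. For proper $S$ we also have $h(S)\le d(S)\le f(S)-t$. So $h-x$ is nonnegative and submodular, and it is at most $m\gamma$ on $\mathcal S$. In particular, its value on $S\cup T$ or on $S\cap T$ is at most the sum of its values on $S$ and $T$.

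The set $V$ has width $0$, so consider a block $K\ne V$. For $i\in K$ and $j\notin K$, choose $S_{ij}\in\mathcal S$ containing $i$ and omitting $j$. Then $K=\bigcup_{i\in K}\bigcap_{j\notin K}S_{ij}$. Hence every $y\in B_t(f)$ satisfies
$$y(K)-x(K)\le h(K)-x(K)\le|K|(m-|K|)\,m\gamma\le m^3\gamma/4.$$
The same argument for $V\setminus K$ gives $x(K)-y(K)\le m^3\gamma/4$. ∎

## 4. The least-core search

The procedure $\mathrm{Search}(f,t_0)$ receives a game $f$ with between $2$ and $n$ players and a feasible value $t_0$. Let $\Pi_0$ be the partition into singletons, and let $\delta_0=\infty$. Round $k=0,1,\dots$ works with $g=f/\Pi_k$.

1. For each block $U\in\Pi_k$, find a $U$-family $\mathcal F_U$ of $g$ that is optimal at $t_k$. Let $u$ be the smallest root of the functions $\ell_{\mathcal F_U}$.
2. Compute $\Delta=\Delta_g(u)$. If $\Delta=0$, return $u$ and a family $\mathcal F_U$ with root $u$.
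3. Put $\delta_{k+1}=\min\{\Delta,\delta_k\}/n^8$. Bisect the interval
$$[\max\{t_k,u-\Delta\},\ \min\{u,t_k+\delta_k\}]$$
$\lceil8\log_2n\rceil$ times. Keep the upper half when the midpoint is feasible for $g$, and the lower half otherwise. Let $t_{k+1}$ be the final left endpoint.
4. Compute a point of $B_{t_{k+1}}(g)$. Apply Lemma 6 to $g$ at $t_{k+1}$ with $\gamma=2n^2\delta_{k+1}$. This gives a coarsening $\Pi_{k+1}$ of $\Pi_k$.

By Section 3, round $k$ uses $O(|\Pi_k|\log^2n)$ probes. We say that a block $U\in\Pi_k$ *survives* round $k$ if the round does not return and $U\in\Pi_{k+1}$.

**Lemma 7.** Search terminates and returns $t^*=t^*(f)$ with a certificate. The sequence $t_k$ is nondecreasing, and every round satisfies the following.

- (a) $t_k\le t^*\le t_k+\delta_k$.
- (b) Every regular family $\mathcal F$ of $f$ with $|\mathcal F|\le n^2$ and $\ell_{\mathcal F}(t^*)<n^2\delta_k$ respects $\Pi_k$.
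- (c) If $U$ survives round $k$, then $W_{g,U}(t_{k+1})\le n^5\delta_{k+1}<\ell_{\mathcal F_U}(t_{k+1})$.

*Proof.* Statements (a) and (b) hold for $k=0$. Assume them for $k$. The certificate from Lemma 4 respects $\Pi_k$ by (b). Hence $|\Pi_k|\ge2$, and $t^*(g)=t^*$ by (R2).

By (R1), $u\ge t^*$. If $\Delta=0$, then $u=t^*$ and the returned family is a certificate. Otherwise, Lemma 4 gives
$$\Delta/n^2\le u-t^*\le\Delta.$$
So the interval in step 3 contains $t^*$ and has length at most $\min\{\Delta,\delta_k\}$. This proves $t_{k+1}\ge t_k$ and (a) for $k+1$.

Let $\mathcal F$ satisfy the hypothesis of (b) for $k+1$. It respects $\Pi_k$, because $\delta_{k+1}\le\delta_k$. Also,
$$\ell_{\mathcal F}(t_{k+1})\le\ell_{\mathcal F}(t^*)+n^2\delta_{k+1}<\gamma.$$
By (R1) and Lemma 6(a), both applied to $g$, it respects $\Pi_{k+1}$.

The first inequality in (c) follows from Lemmas 5(a) and 6(b). For the second, the root of $\ell_{\mathcal F_U}$ is at least $u$, so
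$$\ell_{\mathcal F_U}(t_{k+1})\ge u-t^*\ge\Delta/n^2\ge n^6\delta_{k+1}.\tag{3}$$

For termination, and again in Section 6, we use the following observation.

> **(B)** Let $W$ be piecewise linear on $\mathbb R$, and let $\ell\ge W$ be affine. If $s\le s'$, $\ell(s)=W(s)$ and $\ell(s')>W(s')$, then $W$ has a breakpoint in $[s,s')$.

Indeed, otherwise $\ell-W$ is affine and nonnegative on some interval $[s-\epsilon,s']$. It vanishes at the interior point $s$, so it vanishes at $s'$ too.

By (c) and (B), a round with $\Pi_{k+1}=\Pi_k$ passes a breakpoint of each $W_{g,U}$. There are finitely many of these, and the partition changes fewer than $n$ times. So Search terminates. ∎

**Proof of Theorem 2(b).** Modify step 1 so that $u$ is the exact root of $G=\min_{U\in\Pi_k}W_{g,U}$. We find it by Newton's method. Start at $s_0=t_k$. While $G(s_i)\ne0$, take a family $\mathcal F_i$ attaining $G(s_i)$, and let $s_{i+1}$ be the root of $\ell_{\mathcal F_i}$.

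For $i\ge1$ we have $G(s_i)\le0$. If $G(s_i)$ and $G(s_{i+1})$ are both negative, then $s_{i+1}<s_i$. Moreover, $\ell_{\mathcal F_{i+1}}-\ell_{\mathcal F_i}$ is negative at $s_{i+1}$ and nonnegative at $s_i$, so $|\mathcal F_{i+1}|<|\mathcal F_i|$. With $m=|\Pi_k|$, the root and a family attaining it are therefore found after $O(m)$ applications of Lemma 5(c).

The proofs of Lemma 7(a), (b) are unchanged. Now (3) holds for every $U$-family of $g$ and every block $U$. So $W_{g,U}(t_{k+1})\ge n^6\delta_{k+1}$, and by Lemma 6(b) no block survives. Thus $m$ at least halves in each round. A round costs $O(m^2\log m+m\log^2n)$ probes, for a total of $O(n^2\log n)$. One more test, on $f$ at $t^*$, gives a least-core point. Encoding lengths are bounded as at the end of Section 6. ∎

**Proof of Theorem 2(c).** By Lemma 4, $t^*$ is a fraction with denominator at most $n^2$. Applying (R1) to a family $\{S,N\setminus S\}$ shows that $t^*\in[0,3M/2]$. Bisection with $O(\log(nM))$ tests confines $t^*$ to an interval shorter than $n^{-4}$. This interval contains only one such fraction, which we recover by continued fractions. One more test gives a least-core point. ∎

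## 5. The recursion

Now let $f=-v$, and let $\eta$ be the negated nucleolus. For $\emptyset\ne C\subseteq N$, define the reduced game
$$f_C(S)=\min_{R\subseteq N\setminus C}\big(f(S\cup R)-\eta(R)\big),\qquad S\subseteq C.$$
It is submodular, being a partial minimum of a submodular function. Since $\eta\in B_0(f)$, we have $f_C(\emptyset)=0$ and $f_C(C)=\eta(C)$. So, up to sign, it is the Davis–Maschler reduced game.

We use Sobolev's consistency theorem: *the restriction of the prenucleolus to $C$ is the prenucleolus of the reduced game on $C$* (see [12] or [1, Proposition 1]). Put $\tau_C=t^*(f_C)$ if $|C|\ge2$, and $\tau_C=\infty$ for singletons. Consistency gives $\eta|_C\in B_{\tau_C}(f_C)$ for $|C|\geq 2$.

For $S\subseteq D\subseteq C$, the definition gives
$$f_D(S)-\eta(S)=\min\{f_C(S')-\eta(S'):S'\subseteq C,\ S'\cap D=S\}.\tag{4}$$
If $S$ is proper in $D$, then each such $S'$ is proper in $C$. Consequently, for $D\subseteq C$,
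$$\tau_D\ge\tau_C,\qquad\text{and}\qquad f_C(S')-\eta(S')\ge\tau_D\ \text{ whenever }S'\subseteq C\text{ splits }D.\tag{5}$$

The next lemma comes from [4]; see also [1]. We include its short proof.

**Lemma 8.** Let $g$ be a game on $V$, and let $A$ be tight at $x\in B_t(g)$. Let $\{D,E\}=\{A,V\setminus A\}$. Then for all $S\subseteq D$,
$$\min_{R\subseteq E}\big(g(S\cup R)-x(R)\big)=\min\{g(S),\ g(S\cup E)-x(E)\}.$$

*Proof.* Put $s=g-x$. Then $s(A)=t$, and $s\ge t$ on proper sets. If $D=A$ and $R\subsetneq E$, then
$$s(S\cup R)\ge s(S)+s(A\cup R)-s(A)\ge s(S).$$
If $E=A$ and $\emptyset\neq R\subseteq E$, then
$$s(S\cup R)\ge s(S\cup A)+s(R)-s(A)\ge s(S\cup A).$$
In both cases the minimum is attained at $R=\emptyset$ or $R=E$. ∎

**The algorithm.** We build a binary tree of subsets of $N$. The root is $N$, where $\eta(N)=f(N)$ is known. A node $C$ with $|C|\ge2$ and known $\eta(C)$ is processed as follows.

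1. Run $\mathrm{Search}(f_C,t_0)$, where $t_0=0$ at the root and $t_0=\tau_{\mathrm{parent}(C)}$ elsewhere. This value is feasible by (5). The search returns $\tau_C$ and a certificate $\mathcal G_C$.
2. Choose $A\in\mathcal G_C$. By (R2), $\eta(A)=f_C(A)-\tau_C$. Compute this value with one probe, and put $\eta(C\setminus A)=\eta(C)-\eta(A)$.
3. Make $A$ and $C\setminus A$ the children of $C$.

The leaves give all coordinates of $\eta$.

We must show that $f_C$ can be probed using only known values. If $C$ has children $D$ and $E$, then (4) and Lemma 8 give
$$f_D(S)=\min\{f_C(S),\ f_C(S\cup E)-\eta(E)\}.\tag{6}$$
Let $E_1,\dots,E_s$ be the siblings of the non-root nodes on the path from $N$ to $C$. By induction,
$$f_C(S)=\min_{J\subseteq\{1,\dots,s\}}\Big[f\Big(S\cup\bigcup_{j\in J}E_j\Big)-\sum_{j\in J}\eta(E_j)\Big].$$
All the values $\eta(E_j)$ are known when $C$ is processed. To probe $f_C$, minimize jointly over $S$ and $J$. The objective is submodular on at most $|C|+s\le n$ elements. **So each probe of $f_C$ is one SFM call.**

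This proves that the algorithm is correct. It never has to select a point of a least core, a concern raised in [11]: formula (6) uses only the sum over $E$, which is constant on the least core of $f_C$.

## 6. Counting the rounds

We now bound $\sum|\Pi_k|$, summed over all rounds of all searches. The analysis refers to the finished tree.

For a node $U\ne N$, put $\sigma_U=\tau_{\mathrm{parent}(U)}$. Call $U$ a *cluster* if $\tau_U>\sigma_U$. There are fewer than $2n$ clusters.

For a node $C\supsetneq U$, write $W_{C,U}=W_{f_C,U}$. Let $a_{C,U}(t)$ be the largest size of a $U$-family of $f_C$ that is optimal at $t$. This is minus the right derivative of $W_{C,U}$. So it is a nondecreasing integer function, bounded by $2n$, that jumps at every breakpoint.

The first lemma shows that passing to a child preserves the value of $W$ and loses little of the slope already gained.

**Lemma 9.** Let $U$ be a cluster, let $C\supsetneq U$ be a node, and let $D$ be the child of $C$ containing $U$. Put $t=\tau_C$. If $D=U$, then $W_{C,U}(t)=0$. Otherwise,
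$$W_{D,U}(t)=W_{C,U}(t)\qquad\text{and}\qquad a_{D,U}(t)\ge a_{C,U}(t)-2|C\setminus D|.$$

*Proof.* Every $S\in\mathcal G_C$ has $f_C(S)-\eta(S)=t\le\sigma_U<\tau_U$. By (5), it does not split $U$. So $\mathcal G_C$ is also a certificate for $f_C/U$.

Put $X=B_t(f_C/U)$ and $E=C\setminus D$. The set $A\in\{D,E\}$ chosen by the algorithm is tight throughout $X$. Hence every $x\in X$ has $x(D)=\eta(D)$ and $x(E)=\eta(E)$. If $D=U$, Lemma 5(a) gives $W_{C,U}(t)=0$.

Suppose $D\neq U$, and let $x\in X$. Combine (6) with Lemma 8 for $f_C/U$ and $x$. For every $S\subseteq D$ that does not split $U$, we obtain
$$f_D(S)-x(S)=\min_{R\subseteq E}\big(f_C(S\cup R)-x(S\cup R)\big).$$
This has two consequences. First, $x|_D\in B_t(f_D/U)$. Second, if $S'$ is tight at $x$ and $S'\cap D$ is proper in $D$, then $S'\cap D$ is tight at $x|_D$.

Take a largest optimal $U$-family of $f_C$ at $t$, given by partitions $\mathcal P,\mathcal Q$. Take $x,y\in X$ as in Lemma 5(b). The nonempty intersections of the parts with $D$ form partitions $\mathcal P',\mathcal Q'$ of $D\setminus U$. Every $P'\in\mathcal P'$ is tight at $x|_D$, and every $D\setminus Q'$, $Q'\in\mathcal Q'$, is tight at $y|_D$. By Lemma 5(b), the resulting $U$-family of $f_D$ is optimal at $t$, and
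$$W_{D,U}(t)=y(U)-x(U)=W_{C,U}(t).$$
Each of the two partitions loses at most $|E|$ parts. ∎

Let $I_C=[t_0,\tau_C)$, where $t_0$ is the starting value of the search at $C$.

**Corollary 10.** Let $U$ be a cluster.

- (a) For every node $C\supsetneq U$ and every $t\le\tau_C$, we have $W_{C,U}(t)\le2n(\sigma_U-t)$.
- (b) There are at most $5n$ pairs $(C,t)$ in which $C\supsetneq U$ is a node and $t\in I_C$ is a breakpoint of $W_{C,U}$.

*Proof.* Let $N=C_1\supset\dots\supset C_s$ be the nodes strictly containing $U$. Put $\theta_0=0$ and $\theta_i=\tau_{C_i}$, so that $\theta_s=\sigma_U$.

(a) By Lemma 9, $W_{C_s,U}(\theta_s)=0$, and $W_{C_i,U}$ agrees with $W_{C_{i+1},U}$ at $\theta_i$. All slopes have absolute value at most $2n$. The claim follows by downward induction on $i$.

(b) Write $a_i=a_{C_i,U}$. The function $W_{C_i,U}$ has at most $1+a_i(\theta_i)-a_i(\theta_{i-1})$ breakpoints in $[\theta_{i-1},\theta_i)$. By Lemma 9, these numbers sum to at most
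$$s+a_s(\theta_s)+\sum_{i<s}\big(a_i(\theta_i)-a_{i+1}(\theta_i)\big)\le n+2n+2\sum_{i<s}|C_i\setminus C_{i+1}|\le5n.\qquad∎$$

Search forms its blocks from approximate information, so they need not be nodes of the tree. The next lemma shows that the surviving ones are.

**Lemma 11.** If $U$ survives round $k$ of the search at $C$, then $U$ is a cluster and $W_{C,U}$ has a breakpoint in $[t_k,t_{k+1})$.

*Proof.* Put $g=f_C/\Pi_k$ and $\lambda=\tau_C+n^5\delta_{k+1}$. The maximal nodes $U'\subseteq C$ with $\tau_{U'}>\lambda$ partition $C$. Each is a proper subset of $C$ and satisfies $\sigma_{U'}\le\lambda<\tau_{U'}$, so it is a cluster. Choose one such $U'$ that meets $U$. We show that $U'=U$.

*Step 1: $U'\subseteq U$.* Otherwise, take $i\in U'\cap U$ and $j\in U'\setminus U$. Every set containing $i$ and omitting $j$ splits $U'$. By (5), both $\eta|_C$ and
$$\eta|_C+(\tau_{U'}-\tau_C)(\chi_i-\chi_j)$$
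lie in $B_{\tau_C}(f_C)\subseteq B_{t_{k+1}}(f_C)$. So the width of $U$ in $B_{t_{k+1}}(g)$ is at least $\tau_{U'}-\tau_C>n^5\delta_{k+1}$. This contradicts Lemmas 5(a) and 7(c).

*Step 2: $U'$ is a union of blocks of $\Pi_k$.* Let $\mathcal F$ be a $U'$-family of $f_C$ that is optimal at $t_k$. We claim that it respects $\Pi_k$. This is trivial for $k=0$. For $k\ge1$, Corollary 10(a) and Lemma 7(a) give
$$\ell_{\mathcal F}(\tau_C)\le W_{C,U'}(t_k)\le2n(\lambda-t_k)\le2n(\delta_k+n^5\delta_{k+1})\le2n(1+n^{-3})\delta_k<n^2\delta_k.$$
Since $|\mathcal F|\le2n\le n^2$, Lemma 7(b) proves the claim. The family $\mathcal F$ contains a partition of $C\setminus U'$, so $U'$ is a union of blocks.

As $U$ is a single block, the two steps give $U=U'$. So $U$ is a cluster.

The family $\mathcal F$ is now a $U$-family of $g$. Since $W_{C,U}\le W_{g,U}$ everywhere, the two functions agree at $t_k$. The family $\mathcal F_U$ found in round $k$ therefore satisfies $\ell_{\mathcal F_U}(t_k)=W_{C,U}(t_k)$. By Lemma 7(c),
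$$\ell_{\mathcal F_U}(t_{k+1})>W_{g,U}(t_{k+1})\ge W_{C,U}(t_{k+1}).$$
Observation (B) gives the breakpoint. ∎

**Proof of Theorem 1.** Correctness was shown in Section 5. We count the triples $(C,k,U)$ in which $U\in\Pi_k$ in the search at $C$.

Suppose first that $U$ does not survive round $k$. Then this is its last appearance in that search. The blocks of one search form a laminar family of fewer than $2n$ sets, and there are $n-1$ searches. So there are at most $2n^2$ such triples.

Suppose next that $U$ survives. By Lemma 11, $U$ is a cluster, and we charge the triple to a breakpoint of $W_{C,U}$ in $[t_k,t_{k+1})$. For fixed $C$, these intervals are disjoint subsets of $I_C$. By Corollary 10(b), each cluster is charged at most $5n$ times. So there are at most $10n^2$ such triples.

Thus $\sum|\Pi_k|\le12n^2$. A round uses $O(|\Pi_k|\log^2n)$ probes, and each probe is one SFM call. The total is $O(n^2\log^2n)$ SFM calls.

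The remaining work is $O(n)$ operations per probe, plus $O(|\Pi_k|^3)$ per round for merging minimizers and building the digraph of Lemma 6. This sums to $O(n^4)$.

Finally, the value returned by an SFM call can be recomputed from its minimizer. So every number used outside those calls arises from oracle values by polynomially many additions, subtractions, and multiplications or divisions by integers at most $n^8$. Each such number is an integer combination of oracle values, divided by the product of the divisors used so far. The bit lengths of the coefficients and of this product grow by $O(\log n)$ per operation. For rational input, all numbers therefore have polynomial encoding length. With Orlin's algorithm as the subroutine, the whole algorithm is strongly polynomial. ∎
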